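\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\F}{{\mathsf F}}
\newcommand{\Xn}{X^{\natural}}
\newcommand{\Sh}{\widehat\Sigma}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}\newtheorem{remark}{Remark}

\begin{document}
\title{Nonconvex Matrix Factorization from a Rank-Optimal Number of Rank-One Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
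\maketitle

\begin{abstract}
We study the recovery of an $n\times n$ positive semidefinite matrix of rank $r$ and condition number $\kappa$ from Gaussian rank-one measurements, by vanilla gradient descent on the factored least-squares loss. For bounded $\kappa$, the best guarantee known to us, due to Li, Ma, Chen and Chi, needs $O(nr^4\log n)$ samples and $O((r+\log n)^2\log(1/\epsilon))$ iterations. We prove that, after a centered spectral initialization, $O(\kappa^2n(r+\log n))$ samples and $O(r\kappa\log(1/\epsilon))$ iterations suffice, without truncation, regularization or sample splitting. The sample size is optimal up to a constant when $\kappa$ is bounded and $r\ge\log n$, and the step size is within a constant of the stability limit. The proof shows that, on a set of large probability, the trajectory is a Lipschitz function of the sensing vectors. Gaussian isoperimetry then controls it in the spectral norm.
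\end{abstract}

\section{Introduction}

Let $M=\Xn X^{\natural\top}$, where $\Xn\in\RR^{n\times r}$ has full column rank. We wish to recover $\Xn$, up to rotation, from the \emph{rank-one measurements}
\[
y_i=a_i^\top Ma_i=\|a_i^\top\Xn\|_2^2,\qquad i=1,\dots,m,
\]
where the $a_i\sim\mathcal N(0,I_n)$ are independent and known. The model covers phase retrieval ($r=1$), covariance sketching \cite{CCG} and shallow networks with quadratic activation \cite{LMZ}. Its complex version arises in quantum tomography \cite{KRT}. The simplest scalable method is gradient descent on
\begin{equation}\label{eq:loss}
f(X)=\frac1{4m}\sum_{i=1}^m\big(y_i-\|a_i^\top X\|_2^2\big)^2,\qquad X\in\RR^{n\times r}.
\end{equation}

Put $\sigma_r=\sigma_r(\Xn)$ and $\kappa=\|\Xn\|^2/\sigma_r^2$. Li, Ma, Chen and Chi \cite[Theorem 1]{LMCC} proved that spectrally initialized gradient descent converges linearly if $m\gtrsim nr^3(r+\sqrt\kappa)\kappa^3\log n$, with a step size of order $(r\kappa+\log n)^{-2}\sigma_r^{-2}$. The unknown has only about $nr$ degrees of freedom, and convex programming succeeds with that many samples \cite{CCG,KRT}. This paper closes the gap in the rank.

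\subsection{Main Contributions}

We keep the loss \eqref{eq:loss} and the gradient iteration, and change only the centering of the spectral initialization.
\begin{itemize}
\item \textbf{Sample size.} The iterates converge linearly to the true factor once $m\gtrsim\kappa^2n(r+\log n)$.
\item \textbf{Iteration count.} The step size can be of order $1/\|\Xn\|_\F^2$. Accuracy $\epsilon$ is then reached in $O(r\kappa\log(1/\epsilon))$ iterations, in place of $O((r\kappa+\log n)^2\log(1/\epsilon))$.
\item \textbf{The original initialization.} For the algorithm of \cite{LMCC} with its initialization unchanged, the same step size and iteration count are valid once $m\gtrsim\kappa^2nr(r^2+\log n)$.
\end{itemize}

\subsection{Effectiveness of Gradient Descent with Few Samples}

With about $nr$ samples, a spectral estimate is accurate in the spectral norm but need not lie in the small Frobenius ball used in \cite{LMCC}. We must therefore follow the iterates in the spectral norm, where uniform concentration over low-rank matrices loses a factor $\sqrt r$. For dense Gaussian sensing matrices, St\"oger and Zhu \cite{SZ} overcame this loss using exponentially many auxiliary trajectories and the restricted isometry property. Rank-one measurements lack that property, and incoherence does not hold with enough probability for a union bound over so many trajectories. In addition, the population operator $H\mapsto2H+\tr(H)I$ has a stiff trace direction.

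Our argument compares the trajectories of two arbitrary nearby designs, \emph{both of which have behaved well so far}. Incoherence is then available on both sides, and we obtain a Lipschitz bound. Gaussian isoperimetry needs this bound only on the well-behaved set, and it still gives tails of order $e^{-n}$ there. Resampling a single coordinate of a single sensing vector locates the center of concentration. The trace direction is handled by an explicit analysis of the linearized dynamics.

\subsection{Notations}

The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_\F$ and $\|\cdot\|_*$. The all-ones vector is $\one$, and $\bar x$ is the mean of the entries of a vector $x$. We write $\lesssim$ for an inequality up to a universal constant. The \emph{design} $A\in\RR^{m\times n}$ has rows $a_i^\top$, and
\[
\Sh=\tfrac1mA^\top A,\qquad\cA(H)=(a_i^\top Ha_i)_{i\le m},\qquad\cQ(x)=\sum_{i=1}^mx_i(a_ia_i^\top-I).
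\]
A prime marks a quantity computed from a second design $A'$ with the same $M$. Then $B=A-A'$, with rows $b_i^\top$.

\section{Algorithms and Main Results}

\subsection{Vanilla Gradient Descent}

The method is given in Algorithm~\ref{alg}. Each gradient step costs $O(mnr)$.

\begin{algorithm}[h]
\caption{Gradient Descent with Centered Spectral Initialization}\label{alg}
\textbf{Input:} $\{a_i,y_i\}_{i=1}^m$, the rank $r$ and a step size $\mu$.

\textbf{Initialization:} compute the $r$ largest eigenvalues $\nu_j$, with orthonormal eigenvectors $v_j$, of
\[Y=\frac1{2m}\sum_{i=1}^m(y_i-\bar y)a_ia_i^\top.\]
Choose $\nu$ so that $\sum_{j\le r}(\nu_j-\nu)\,v_j^\top\Sh v_j=\bar y$. Let $X_0$ have columns $(\nu_j-\nu)_+^{1/2}v_j$.

\textbf{Gradient loop:} $X_{t+1}=X_t-\mu\nabla f(X_t)$ for $t=0,1,\dots$
\end{algorithm}

The initialization of \cite{LMCC} amounts to taking $\nu=0$ and replacing $Y$ by
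\begin{equation}\label{eq:old}
\tfrac1{2m}\cQ(y)=Y+\tfrac{\bar y}2(\Sh-I).
\end{equation}
The last term is pure noise, of order $\|\Xn\|_\F^2\sqrt{n/m}$. It exceeds $\sigma_r^2$ unless $m\gtrsim nr^2$, which is why we remove it. The shift $\nu$ makes the initial residuals sum to zero.

\subsection{Performance Guarantees}

Let $\dist(X,X')=\min_Q\|XQ-X'\|_\F$, the minimum being over orthogonal $r\times r$ matrices. Let $Q_t$ attain $\dist(X_t,\Xn)$.

\begin{theorem}\label{thm:main}
There are universal constants $c_1,c_2,c_3>0$ with the following property. Fix $\Xn$, put $r_*=r+\log n$, and suppose that
\[
c_1\kappa^2nr_*\le m\le n^{10},\qquad\frac1{m^2\sigma_r^2}\le\mu\le\frac{c_2}{\|\Xn\|_\F^2}.
\]
Set $\theta_t=c_3\kappa\sqrt{nr_*/m}\,(1-\mu\sigma_r^2/1600)^t$. With probability at least $1-m^{-10}$, the iterates of Algorithm~\ref{alg} satisfy, for all $t\ge0$,
\begin{gather*}
\|X_tQ_t-\Xn\|\le\theta_t\sigma_r,\qquad\dist(X_t,\Xn)\le\sqrt r\,\theta_t\sigma_r,\\
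\max_{1\le i\le m}\|a_i^\top(X_tQ_t-\Xn)\|_2\le\sqrt{\kappa r_*}\,\theta_t\sigma_r.
\end{gather*}
\end{theorem}

\begin{remark}
The bound $m\le n^{10}$ costs nothing in comparison with \cite{LMCC}, where the failure probability is $O(mn^{-7})$. The lower bound on $\mu$ serves only for a union bound over time, and it admits the step size of \cite{LMCC}.
\end{remark}

We note three consequences.
\begin{itemize}
\item \emph{Optimal dependence on the rank.} The rank-$r$ positive semidefinite matrices form a manifold of dimension at least $nr/2$. For bounded $\kappa$, the sample size is therefore optimal when $r\ge\log n$, and within a factor $\log n$ otherwise.
\item \emph{Optimal order of the step size.} With the largest permitted $\mu$, we have $\dist(X_t,\Xn)\le\epsilon\|\Xn\|_\F$ after $O(\|\Xn\|_\F^2\sigma_r^{-2}\log(1/\epsilon))$ steps. The Rayleigh quotient of $\nabla^2f(\Xn)$ in the direction $\Xn$ is $2\|y\|_2^2/(m\|\Xn\|_\F^2)$, which is at least $\|\Xn\|_\F^2$ with high probability. So $\Xn$ is linearly unstable for $\mu>2/\|\Xn\|_\F^2$.
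\item \emph{Implicit regularization.} The iterates remain incoherent with every sensing vector at all times, with no polynomial time horizon.
\end{itemize}

The same proof improves the guarantee for the original algorithm.

\begin{theorem}\label{thm:old}
Theorem~\ref{thm:main} holds for the initialization of \cite{LMCC}, described at \eqref{eq:old}, with $r_*=r(r^2+\log n)$.
\end{theorem}

\section{Related Work}

The closest work is \cite{LMCC}, which improved on Sanghavi, Ward and White \cite{SWW} by means of the leave-one-out analysis of \cite{MWCC}. Table~\ref{tab} compares the guarantees. A recent study of the same iteration \cite{Cheng} has other aims and uses far more samples. For $r=1$, Theorem~\ref{thm:main} allows a constant step size with $m\gtrsim n\log n$. The analysis in \cite{MWCC} uses a step of order $1/\log n$, and \cite{CCFM}, which starts from a random point, uses a higher power of the logarithm in $m$.

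\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}\hline
Algorithm&Sample complexity&Gradient iterations\\\hline\hline
Convex programming \cite{CCG,KRT}&$nr$&(semidefinite program)\\\hline
GD \cite{SWW}&$nr^6\log^2n$&$n^4r^2\log^4n\,\log(1/\epsilon)$\\\hline
GD \cite{LMCC}&$nr^4\log n$&$(r+\log n)^2\log(1/\epsilon)$\\\hline
GD, Theorem~\ref{thm:old}&$nr(r^2+\log n)$&$r\log(1/\epsilon)$\\\hline
GD, Theorem~\ref{thm:main}&$n(r+\log n)$&$r\log(1/\epsilon)$\\\hline
\end{tabular}
\caption{Guarantees without resampling, up to constants, for bounded $\kappa$.}\label{tab}
\end{table}

Other methods for rank-one measurements use fresh samples at every step \cite{ZJD}, or a nonsmooth loss with a starting point that is close in the Frobenius norm \cite{CCD}. For the asymmetric model, the anchored program of Bahmani and Lee \cite{BL} needs a sample size quadratic in $r$ to compute its anchor. Foucart and Subramanian \cite{FS} reach the optimal sample size in that model by a modified hard thresholding, which inflates the rank and computes a truncated singular value decomposition at every step. McRae proves benign landscapes for the symmetric model with overparametrization \cite{McR1} and for the asymmetric model \cite{McR2}. These landscape results do not give a rate for gradient descent. We know of no earlier convergence rate for gradient descent on \eqref{eq:loss} with a sample size linear in $r$.

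For dense Gaussian sensing matrices, the bound $\kappa^2nr$ is due to St\"oger and Zhu \cite{SZ}; see \cite{LH,WCXY} for other algorithms. We take from \cite{SZ} the plan of tracking the error in the spectral norm and decoupling one direction at a time. Our one-step contraction extends that of \cite{LMCC,MWCC} to two different designs, and we use their leave-one-out idea once, for the initial eigenspace. Concentration of gradient trajectories in other models is studied in \cite{Han}. Cancelling the trace bias of rank-one measurements is a familiar device \cite{CCG,LMZ}.

\section{Outline of Theoretical Analysis}

This section reduces both theorems to four lemmas, which are proved in the appendices. By scaling, assume $\sigma_r=1$. Write $M=U\Lambda U^\top$ with $\Lambda=\diag(\lambda_1,\dots,\lambda_r)$ and $1\le\lambda_j\le\kappa$. Let $T=\tr M$, so that $\max\{r,\kappa\}\le T\le r\kappa$. Put $\ell=\log m$, which is of order $\log n$. Take $R=r+\ell$ for Theorem~\ref{thm:main} and $R=r(r^2+\ell)$ for Theorem~\ref{thm:old}. Define
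\[
\alpha=\sqrt{nR/m},\qquad q=1-\mu/1600,\qquad\eps_t=K\kappa\alpha q^t,\qquad\delta_t=\sqrt{\kappa R}\,\eps_t.
\]
We fix constants $C_1,C_2,C_3,K\ge1$ in this order, and $c_1$ last. Implicit constants never depend on $K$ or $c_1$. A large $c_1$ makes $\kappa\alpha$ and $\eps_0$ as small as needed. Since $m\le n^{10}$, it also makes $n$ as large as needed; in particular $\ell^4\le n$.

\subsection{Local Geometry and Error Contraction}

For a design $A$ and a point $X$, put
\[
\Delta=XX^\top-M,\qquad\rho=\cA(\Delta),\qquad\tau=\bar\rho=\langle\Sh,\Delta\rangle,\qquad E=\tfrac1m\cQ(\rho)-2\Delta.
\]
These depend on $X$ only through $XX^\top$, and $\Delta$ has rank at most $2r$. The gradient is
\begin{equation}\label{eq:S}
\nabla f(X)=SX,\qquad S=\tfrac1mA^\top\diag(\rho)A=2\Delta+\tau I+E.
\end{equation}
Let $\cG$ be the set of typical designs given by Lemma~\ref{lem:G}. For $\eps\le\eps_0$ and $\delta=\sqrt{\kappa R}\,\eps$, call $(A,X)$ \emph{$\eps$-regular} if $A\in\cG$ and
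\begin{gather}
\|\Delta\|\le\eps,\qquad|\tau|\le\eps,\tag{R1}\\
\max_i\|\Delta a_i\|_2\le C_1\delta,\tag{R2}\\
\|\rho\|_\infty\le C_2\sqrt\ell\,\delta,\qquad\|\rho\|_4\le C_2m^{1/4}\delta,\tag{R3}\\
\|E\|\le C_3\sqrt{n/m}\,\delta=C_3\sqrt\kappa\,\alpha\eps.\tag{R4}
\end{gather}
A gradient step brings two regular points closer, up to an error caused by the change of design.

\begin{lemma}\label{lem:step}
Let $(A,X)$ and $(A',X')$ be $\eps$-regular, with $\|B\|_\F\le20\sqrt n$. Then
\[
\dist^2(X-\mu SX,\;X'-\mu S'X')\le q^4\dist^2(X,X')+C\mu\gamma^2,\qquad\gamma=\delta\|B\|_\F/\sqrt m,
\]
where $C$ depends only on $C_1,C_2$. If $B=\xi e_1w^\top$ for a unit vector $w$, one may instead take
\[
\gamma=\frac{\sqrt n}m|\xi|(\psi+\psi'),\qquad\psi=|\rho_1|+\sqrt{\kappa R}\,|w^\top\Delta a_1|.
\]
\end{lemma}

\subsection{Comparing Neighboring Designs}

Let $\cG_{-1}\subset\cG$ be the set in Lemma~\ref{lem:init} below. Let $\cG_t$ consist of the $A\in\cG_{-1}$ for which $(A,X_s)$ is $\eps_s$-regular for all $0\le s\le t$. These sets are invariant under permutations of the rows.

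Take $A,A'\in\cG_{t-1}$ with $\|B\|_\F\le20\sqrt n$, and put $d_t=\dist(X_t,X_t')$. Iterating Lemma~\ref{lem:step} gives
\begin{equation}\label{eq:unroll}
d_t^2\le q^{4t}d_0^2+C\mu\sum_{s<t}q^{4(t-1-s)}\gamma_s^2,\qquad\text{where}\quad\mu\sum_{s<t}q^{4(t-1-s)}q^{2s}\lesssim q^{2t}.
\end{equation}
We have $\gamma_s=\sqrt\kappa\,\alpha\eps_s\|B\|_\F/\sqrt n$, and Lemma~\ref{lem:init} gives $d_0\lesssim\kappa\alpha\|B\|_\F/\sqrt n$. For $K$ large, we obtain the Lipschitz bound
\begin{equation}\label{eq:lip}
d_t\le\eps_t\|B\|_\F/\sqrt n.
\end{equation}

\subsection{Establishing Regularity via Induction}

The first half of the induction step is deterministic.

\begin{lemma}\label{lem:spec}
For every $t\ge0$ and $A\in\cG_{t-1}$, the point $X_t$ satisfies \textup{(R1)} with $\eps=\eps_t$.
\end{lemma}

The second half combines \eqref{eq:lip} with Gaussian isoperimetry.

\begin{lemma}\label{lem:prob}
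If $t\ge0$ and $\PP(\cG_{t-1})\ge1-m^{-11}$, then $\PP(\cG_{t-1}\setminus\cG_t)\le m^{-20}$.
\end{lemma}

\subsection{Spectral Initialization}

Let $P$ be the orthogonal projector onto the eigenspace selected by the initialization.

\begin{lemma}\label{lem:init}
There is a permutation-invariant set $\cG_{-1}\subset\cG$ of probability at least $1-m^{-14}$ on which $\|\Delta_0\|+|\tau_0|\lesssim\kappa\alpha$. If $A,A'\in\cG_{-1}$ and $\|B\|_\F\le20\sqrt n$, then $d_0\lesssim\kappa\alpha\|B\|_\F/\sqrt n$. If moreover $B=\xi e_1w^\top$ for a unit vector $w$, then $d_0\lesssim(\sqrt n/m)|\xi|\Psi$, where
\[
\Psi=\kappa\sqrt R+|y_1-T|+|y_1'-T|+|w^\top M(a_1+a_1')|\,\big(1+\|Pa_1\|_2+\|P'a_1'\|_2\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:old}]
Let $t_*=\lceil3200\,\ell/\mu\rceil\le m^3$, so that $q^{t_*}\le m^{-2}$. Lemmas~\ref{lem:prob} and~\ref{lem:init} give $\PP(\cG_{t_*})\ge1-m^{-11}$.

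Let $t>t_*$ and $A\in\cG_{t-1}$. The pair $(A,\Xn)$ is regular for every $\eps$. So Lemma~\ref{lem:step} with $B=0$ and Lemma~\ref{lem:proc} give
\[
\dist(X_t,\Xn)\le q^{2t}\dist(X_0,\Xn)\le2\sqrt r\,m^{-2}\eps_t.
\]
Each of $\|\Delta_t\|$, $|\tau_t|$, $\|\Delta_ta_i\|_2$, $\|\rho_t\|_\infty$ and $\|E_t\|$ is $\lesssim n\|\Delta_t\|\lesssim n\sqrt{\kappa r}\,m^{-2}\eps_t\le\eps_t/m$. As $\alpha\ge m^{-1/2}$, this gives (R1)--(R4). Hence $\cG_t=\cG_{t_*}$ for all $t\ge t_*$.

On this set put $V=X_tQ_t-\Xn$. Lemma~\ref{lem:proc} gives $\|V\|\lesssim\eps_t$, and so $\|V\|_\F\lesssim\sqrt r\,\eps_t$. Finally $\Delta_t=V(X_tQ_t)^\top+\Xn V^\top$, so by Lemma~\ref{lem:reg},
\[
\|V^\top a_i\|_2\le\|\Xn V^\top a_i\|_2\le\|\Delta_ta_i\|_2+\|V\|\,\|X_t^\top a_i\|_2\lesssim\delta_t.\qedhere
\]
\end{proof}

\section{Conclusions}

For well-conditioned matrices of rank at least $\log n$, unregularized gradient descent needs no more rank-one measurements than convex programming, up to a constant. Our bound still contains the factor $\kappa^2$, as does the bound for dense Gaussian sensing in \cite{SZ}, and we have not shown that this factor is necessary. Nor do we claim that the power $r^3$ in Theorem~\ref{thm:old} is sharp. Random initialization and noisy measurements are natural next cases for the comparison of neighboring designs.

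\appendix
\section*{Appendices}

\section{Technical Lemmas}

We use the following standard facts \cite{Ver,LT,Jan}. Here $g$ is a standard Gaussian vector.
\begin{itemize}
\item \emph{Nets.} There is a set $\cN$ of at most $9^n$ unit vectors with $\|H\|\le2\max_{w\in\cN}|w^\top Hw|$ for all symmetric $H\in\RR^{n\times n}$.
\item \emph{Gaussian concentration.} If $F$ is $1$-Lipschitz, then $\PP(F(g)\ge\EE F(g)+s)\le e^{-s^2/2}$.
\item \emph{Bernstein.} Suppose $Z_1,\dots,Z_m$ are i.i.d.\ with $\EE|Z_i|^p\le p!\,\sigma^2L^{p-2}$ for all integers $p\ge2$. Then $|\bar Z-\EE Z_1|\lesssim\sigma\sqrt{s/m}+Ls/m$ with probability $1-2e^{-s}$.
\item \emph{Hanson--Wright.} $|g^\top Hg-\tr H|\lesssim\sqrt s\|H\|_\F+s\|H\|$ with probability $1-2e^{-s}$.
\item \emph{Hypercontractivity.} A polynomial $Z$ of degree $d$ in $g$ has $\|Z\|_{L^p}\le(p-1)^{d/2}\|Z\|_{L^2}$ for $p\ge2$. So for $d\le8$, $|Z|\lesssim\ell^{d/2}\|Z\|_{L^2}$ with probability $1-m^{-20}$. For $d=2$, H\"older's inequality gives $\|Z\|_{L^1}\ge\|Z\|_{L^2}/9$. Hence, for symmetric $H$,
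\begin{equation}\label{eq:L1}
\tfrac{\sqrt2}9\|H\|_\F\le\EE|g^\top Hg|\le\sqrt2\|H\|_\F+|\tr H|.
\end{equation}
\item \emph{Dual Sudakov.} For any norm $|\cdot|$, the Euclidean unit ball $B_2$ has covering numbers $\log N(B_2,|\cdot|,s)\lesssim(\EE|g|/s)^2$.
\item \emph{Chaining} \cite[Theorem 3.5]{Dir}. Suppose a process satisfies $\PP(|Z_x-Z_{x'}|\ge\sqrt s\,\mathsf d_2(x,x')+s\,\mathsf d_1(x,x'))\le2e^{-s}$ for all $s>0$, and vanishes at one index. With probability $1-e^{-n}$,
\[
\sup_x|Z_x|\lesssim\int_0^\infty\!\sqrt{\log N(\mathsf d_2,s)}\,ds+\int_0^\infty\!\log N(\mathsf d_1,s)\,ds+\sqrt n\,\mathrm{diam}(\mathsf d_2)+n\,\mathrm{diam}(\mathsf d_1).
\]
\end{itemize}

\begin{lemma}\label{lem:G}
With suitable universal constants, the set $\cG$ of designs with the following properties has probability at least $1-m^{-15}$.
\begin{enumerate}
\item[\textup{(G1)}] $\|\Sh-I\|\lesssim\sqrt{n/m}$, and for all $i$, $\|a_i\|_2\le10\sqrt n$ and $\|U^\top a_i\|_2\lesssim\sqrt R$.
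\item[\textup{(G2)}] For all symmetric $H$, $\big|\frac1m\|\cA(H)\|_1-\EE|g^\top Hg|\big|\lesssim\sqrt{n/m}\,\|H\|_*$.
\item[\textup{(G3)}] Whenever $H$ is symmetric and $\eta=\cA(H)+u+v$,
\[
\Big\|\frac1m\cQ(\eta)-2H\Big\|\lesssim\sqrt{\frac nm}\|H\|_*+\frac{\|u\|_2}{\sqrt m}+\frac{\|v\|_1}{\sqrt{mn}}+\frac nm\|\eta\|_\infty.
\]
\item[\textup{(G4)}] For all $x\in\RR^m$ and all orthogonal projectors $\Pi$ of rank $r$,
\[\|\cQ(x)\Pi\|_\F\lesssim\big(\sqrt m+\sqrt n\max_i\|\Pi a_i\|_2\big)\|x\|_2.\]
\end{enumerate}
\end{lemma}

Taking $H=0$, $v=0$ and $\eta_i=u_i=x_i^2$ in (G3) shows that, on $\cG$,
\begin{equation}\label{eq:DA}
\|\diag(x)A\|\lesssim m^{1/4}\|x\|_4+\sqrt n\,\|x\|_\infty\qquad\text{for all }x\in\RR^m.
\end{equation}

\begin{proof}
Note that $e^{-n}\le m^{-20}$. Property (G1) follows from Bernstein's inequality on $\cN$ and Gaussian concentration.

\emph{(G2).} Let $Z$ be the supremum of the left side over $\|H\|_*\le1$, and let $\sigma_i$ be independent random signs. Symmetrization and contraction \cite[Lemma 6.3, Theorem 4.12]{LT} give
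\[
\EE e^{\sqrt{mn}Z}\le\EE\exp\Big(4\sqrt{n/m}\,\Big\|\sum_i\sigma_ia_ia_i^\top\Big\|\Big)\le2\cdot9^n\Big(\EE e^{8\sqrt{n/m}\,\sigma_1g_1^2}\Big)^m\le e^{Cn}.
\]
Now apply Markov's inequality.

\emph{(G3).} Let $L=\sqrt{m/n}$. For $w\in\cN$ put $g_i=a_i^\top w$ and $\phi_i=\min\{g_i^2,L\}$. We claim that with probability $1-e^{-n}$, for all $w\in\cN$,
\begin{equation}\label{eq:phi}
\sum_i(g_i^2-\phi_i)\lesssim n,\qquad\Big\|\frac1m\sum_i\phi_ia_ia_i^\top-I-2ww^\top\Big\|\lesssim\sqrt{n/m}.
\end{equation}
For the first bound, $g_i^2-\phi_i\le4(|g_i|-\sqrt L/2)_+^2$. The Euclidean norm of the vector $((|g_i|-\sqrt L/2)_+)_i$ is $1$-Lipschitz, and its second moment is at most $16m\,\EE g_1^6/L^2=240n$. Gaussian concentration and a union bound apply.

For the second bound, apply Bernstein's inequality to $\phi_i(a_i^\top\tilde w)^2$ for $w,\tilde w\in\cN$, with parameters $O(1)$ and $O(L)$. The deviation is $\lesssim\sqrt{n/m}+Ln/m$. The truncation changes the mean by at most $\EE g_1^6/L$. This proves \eqref{eq:phi}, which also gives $\sum_i\phi_i^2\le\sum_i\phi_ig_i^2\lesssim m$. Now
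\[
w^\top\cQ(\eta)w=\sum_i\eta_i(g_i^2-\phi_i)+\Big\langle H,\sum_i(\phi_i-1)a_ia_i^\top\Big\rangle+\sum_i(u_i+v_i)(\phi_i-1).
\]
Property (G3) follows from \eqref{eq:phi}, (G1), $\|\phi-\one\|_2\lesssim\sqrt m$ and $\|\phi-\one\|_\infty\le L$.

\emph{(G4), small entries of $x$.} For $j\le r$ put $\vartheta_j=\sqrt m/(n\sqrt j)$. Let $\mathcal H_j$ be the set of $n\times n$ matrices of rank at most $j$ with $\|H\|_\F\le1$. We claim that, with probability $1-e^{-n}$,
\begin{equation}\label{eq:flat}
\langle\cQ(x),H\rangle\lesssim\sqrt m\qquad\text{whenever }\|x\|_2\le1,\ \|x\|_\infty\le\vartheta_j,\ H\in\mathcal H_j.
\end{equation}
The left side is a centered Gaussian quadratic form with matrix $\diag(x)\otimes H$. By Hanson--Wright, chaining applies with constant multiples of
\[
\mathsf d_2=\|x-x'\|_2+\|H-H'\|_\F,\qquad\mathsf d_1=\|x-x'\|_\infty+\vartheta_j\|H-H'\|.
\]
The diameter terms are $\lesssim\sqrt n+n\vartheta_j\lesssim\sqrt m$. Volumetric covering, applied to $x$ and to the two factors of $H$, bounds the $\mathsf d_2$ integral by $C\sqrt{m+nj}\lesssim\sqrt m$. For the $\mathsf d_1$ integral we use
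\begin{align*}
\log N(B_2^m,\|\cdot\|_\infty,s)&\lesssim\min\Big\{s^{-2}\log(e+ms^2),\ m\log\Big(e+\frac1{ms^2}\Big)\Big\},\\
\log N(\mathcal H_j,\|\cdot\|,s)&\lesssim\min\Big\{ns^{-2},\ nj\log\Big(e+\frac1{s\sqrt j}\Big)\Big\}.
\end{align*}
For the first line, round $x/s$ toward zero. The result is an integer vector of $\ell_1$ norm at most $k=\lfloor s^{-2}\rfloor$, and there are at most $\binom{2m+k}k$ such vectors. In the second line, $ns^{-2}$ is the dual Sudakov bound. For $s<j^{-1/2}$, use that bound at scale $j^{-1/2}$. The remainders have rank at most $2j$ and spectral norm $O(j^{-1/2})$, and we cover their two factors volumetrically. The two lines integrate to $O(\sqrt m)$ and $O(n\sqrt j)$. Since $\vartheta_jn\sqrt j=\sqrt m$, this proves \eqref{eq:flat}.

\emph{(G4), large entries of $x$.} Let $k_j=\vartheta_j^{-2}=n^2j/m\le n$, and let $A_J$ consist of the rows of $A$ indexed by $J$. For fixed $j$ and $\sigma\le1$, with probability $1-e^{-n}$,
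\begin{equation}\label{eq:rows}
\|A_JH\|_\F\lesssim\sqrt n+\sigma\sqrt{k_j\log(em/k_j)}\qquad\text{whenever }|J|\le k_j,\ \|H\|_\F\le1,\ \|H\|\le\sigma.
\end{equation}
Indeed, the supremum over $H$ is a $\sigma$-Lipschitz function of $A_J$ with mean at most $\EE\|A_J\|\le2\sqrt n$, and there are at most $(em/k_j)^{k_j}$ sets $J$.

Now let $\|x\|_2=1$. We must bound $\langle\cQ(x),H\rangle$ for $H=H\Pi$ with $\|H\|_\F=1$. Put $j_0=\lceil\log(em/n)\rceil$ and $j_1=\min\{r,j_0\}$. Split $H=H_1+H_2$, where $H_1$ carries the $j_1$ largest singular values. Then $H_l=H_l\Pi$ and $\|H_2\|\le j_0^{-1/2}$. Use $(j,\sigma)=(j_1,1)$ for $H_1$ and $(j,\sigma)=(r,j_0^{-1/2})$ for $H_2$. In both cases the right side of \eqref{eq:rows} is $\lesssim\sqrt n$: in the first because $\log^2(em/n)\lesssim m/n$, and in the second because $k_r\le n$.

Let $J=\{i:|x_i|>\vartheta_j\}$, so that $|J|\le k_j$. The indices outside $J$ contribute $O(\sqrt m)$ by \eqref{eq:flat}. Those in $J$ contribute at most
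\[
\sum_{i\in J}|x_i|\big(\|H_l^\top a_i\|_2\|\Pi a_i\|_2+|\tr H_l|\big)\lesssim\sqrt n\max_i\|\Pi a_i\|_2+\sqrt{nr}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:iso}
Let $F$ be a Borel function on a Borel set $\cK$ of designs. Suppose $|F(A)-F(A')|\le\omega$ whenever $A,A'\in\cK$ and $\|B\|_\F\le s$. If $\PP(\cK,\,F\le b)\ge1/3$, then $\PP(\cK,\,F>b+\omega)\le3e^{-s^2/4}$.
\end{lemma}
\begin{proof}
The two events are at distance at least $s$. Two sets at distance at least $s$ have standard Gaussian measures whose product is at most $e^{-s^2/4}$ \cite{Mau}.
\end{proof}

The next two lemmas are variants of standard Procrustes and Davis--Kahan bounds.

\begin{lemma}\label{lem:proc}
Suppose $\sigma_r^2(X),\sigma_r^2(X')\ge1/2$, and that $X,X'$ are optimally aligned, so that $X^\top X'$ is symmetric positive semidefinite. Let $V=X-X'$ and $H=XX^\top-X'X'^\top$. Then $\|V\|_\F\le\sqrt2\|H\|_\F$ and $\|V\|\lesssim\|H\|$.
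\end{lemma}
\begin{proof}
Let $Z=(X+X')/2$. Then $H=ZV^\top+VZ^\top$, the matrix $Z^\top V$ is symmetric, and $Z^\top Z\succeq I/4$. So $\|H\|_\F^2=2\|ZV^\top\|_\F^2+2\|Z^\top V\|_\F^2\ge\|V\|_\F^2/2$.

Choose bases in which $Z=\binom D0$ with $D\succeq I/2$ diagonal, and write $V=\binom{V_1}{V_2}$. Then $V_2D=H_{21}$ and $D^2V_1+V_1D^2=H_{11}D$. Hence $\|V_2\|\le2\|H\|$, and $V_1=\int_0^\infty e^{-sD^2}H_{11}De^{-sD^2}ds$ has norm at most $\|H\|\int_0^\infty e^{-s/4}s^{-1/2}ds$.
\end{proof}

\begin{lemma}\label{lem:DK}
Let $Y,Y'$ be symmetric and within $1/4$ of $M$ in the spectral norm. Let $P,P'$ project onto their top $r$ eigenspaces, and let $G=Y-Y'$. Then $\|P-P'\|_\F\lesssim\|GP'\|_\F$ and $\|PY-P'Y'\|_\F\lesssim\|GP\|_\F+\|GP'\|_\F$.
\end{lemma}
\begin{proof}
Write $P_\perp=I-P$. Eigenpairs $(\nu,v)$ of $Y$ and $(\nu',v')$ of $Y'$ satisfy $v^\top Gv'=(\nu-\nu')v^\top v'$. With Weyl's inequality this gives $\|P_\perp P'\|_\F\le2\|GP'\|_\F$. Also $\|P-P'\|_\F=\sqrt2\|P_\perp P'\|_\F=\sqrt2\|PP'_\perp\|_\F$. For the second claim, use $\|P_\perp Y\|,\|Y'P'_\perp\|\le1/4$ in the identity
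\[
PY-P'Y'=PG+P_\perp GP'+PP'_\perp(Y'P'_\perp)-(P_\perp Y)P_\perp P'.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:reg}
Let $A\in\cG$ and $\eps\le\eps_0$. The implicit constants below do not depend on $C_1,C_2,C_3$.
\begin{enumerate}
\item[(a)] \textup{(R1)} implies $\sigma_r^2(X)\ge1/2$ and $\|X\|^2\le2\kappa$. With \textup{(R2)}, it implies $\max_i\|X^\top a_i\|_2^2\lesssim\kappa R$.
\item[(b)] \textup{(R3)} implies $\|\diag(\rho)A\|\lesssim C_2\sqrt m\,\delta$.
\item[(c)] \textup{(R1)} and \textup{(R4)} imply $\|S\|\le4\eps$ and $\|\sum_i\|X^\top a_i\|_2^2\,a_ia_i^\top\|\lesssim mT$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (G1), $y_i\lesssim\kappa R$. In (a), the first two claims follow from Weyl's inequality. Let $W=XX^\top$. Then $\|W^\dagger\|\le2$ and
\[
\|M^{1/2}W^\dagger M^{1/2}\|=\|(W^\dagger)^{1/2}(W-\Delta)(W^\dagger)^{1/2}\|\le2.
\]
Since $C_1\eps\le1$,
\[
a_i^\top Wa_i=(Ma_i+\Delta a_i)^\top W^\dagger(Ma_i+\Delta a_i)\le4y_i+4\|\Delta a_i\|_2^2\lesssim\kappa R.
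\]
Part (b) follows from \eqref{eq:DA} and $n\ell\le m$. In (c), the bound on $S$ follows from \eqref{eq:S}. The sum equals $\cQ(y)+m\bar yI+mS$. Here $\bar y\le2T$, and (G3) with $H=M$ and $\eta=y$ gives $\|\cQ(y)\|\lesssim mT$.
\end{proof}

\section{Proof of Lemma~\ref{lem:step}}

The gradient step commutes with rotations on the right, so we may assume that $X,X'$ are optimally aligned. Put $V=X-X'$ and $H=\Delta-\Delta'=XV^\top+VX'^\top$. We split the difference of the residuals as
\begin{equation}\label{eq:eta}
\rho-\rho'=h+u,\qquad h_i=a_i^\top Ha_i',\qquad u_i=b_i^\top(\Delta a_i+\Delta'a_i').
\end{equation}
In this splitting, each point is paired only with its own sensing vectors. So (R1), (R2) and Lemma~\ref{lem:reg}(a) give
\begin{equation}\label{eq:hu}
|h_i|\lesssim\sqrt{\kappa R}\,\big(\|V^\top a_i\|_2+\|V^\top a_i'\|_2\big),\qquad\|u\|_2\le2C_1\delta\|B\|_\F.
\end{equation}
Similarly,
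\begin{equation}\label{eq:SS}
S-S'=\tfrac1mA^\top\diag(h+u)A'+F,\qquad F=\tfrac1m\big(A^\top\diag(\rho)B+B^\top\diag(\rho')A'\big).
\end{equation}

\paragraph{Curvature.} Let $N=\|h\|_2/\sqrt m$. We have $\|h-\cA(H)\|_1\le\|AH\|_\F\|B\|_\F\lesssim\sqrt{mn}\,\|H\|_\F$, and $H$ has rank at most $2r$. So (G2), \eqref{eq:L1} and Lemma~\ref{lem:proc} give
\begin{equation}\label{eq:N}
N\ge\tfrac1m\|h\|_1\ge\big(\tfrac{\sqrt2}9-O(\alpha)\big)\|H\|_\F\ge\tfrac17\|H\|_\F\ge\tfrac1{10}\|V\|_\F.
\end{equation}

\paragraph{Smoothness.} Let $\Omega=\diag(\|X'^\top a_i'\|_2)$. Lemma~\ref{lem:reg} gives $\|\Omega A\|\le\|\Omega A'\|+\|\Omega\|\|B\|\lesssim\sqrt{mT}+\sqrt{\kappa Rn}\lesssim\sqrt{mT}$. The matrix $A'X'$ is $\Omega$ times a matrix with unit rows. Hence, with a universal constant,
\begin{equation}\label{eq:smooth}
\|A^\top\diag(x)A'X'\|_\F\lesssim\sqrt{mT}\,\|x\|_2\qquad\text{for all }x\in\RR^m.
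\end{equation}

\paragraph{The change of design.} For either choice of $\gamma$,
\begin{equation}\label{eq:force}
\|F\|_\F\lesssim\gamma,\qquad\tfrac1m|\langle u,h\rangle|\lesssim\gamma N,\qquad\tfrac1m\|A^\top\diag(u)A'X'\|_\F\lesssim\sqrt T\gamma.
\end{equation}
For the first choice, this follows from Lemma~\ref{lem:reg}(b), \eqref{eq:hu} and \eqref{eq:smooth}. For the second, $\|F\|_\F\lesssim|\xi|(|\rho_1|+|\rho_1'|)\sqrt n/m$. The only nonzero entry of $u$ is $u_1=\xi w^\top(\Delta a_1+\Delta'a_1')$. It remains to use $|h_1|\lesssim\sqrt{\kappa Rn}\,N$ and $\|a_1a_1'^\top X'\|_\F\lesssim\sqrt{\kappa Rn}$.

\paragraph{Finishing the proof.} Let $\Gamma=SX-S'X'$. By \eqref{eq:SS}, \eqref{eq:N} and \eqref{eq:force},
\[
\langle\Gamma,V\rangle=\tfrac12\langle S-S',H\rangle+\tfrac12\langle(S+S')V,V\rangle\ge\tfrac12N^2-C\gamma N-400\eps N^2\ge\tfrac14N^2-C\gamma^2.
\]
Since $\Gamma=SV+(S-S')X'$, \eqref{eq:smooth} and \eqref{eq:force} give $\|\Gamma\|_\F^2\le C_0TN^2+CT\gamma^2$ with $C_0$ universal. Take $c_2$ small enough that $C_0\mu T\le1/4$. Then
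\[
\|V-\mu\Gamma\|_\F^2\le\|V\|_\F^2-\tfrac\mu4N^2+C\mu\gamma^2\le(1-\tfrac\mu{400})\|V\|_\F^2+C\mu\gamma^2,
\]
and $1-\mu/400\le q^4$.\qed

\section{Proof of Lemma~\ref{lem:spec}}

The case $t=0$ follows from Lemma~\ref{lem:init}. For $s<t$,
\begin{equation}\label{eq:rec}
\Delta_{s+1}=\Delta_s-\mu(S_sM+MS_s)+\mu N_s,\qquad N_s=-S_s\Delta_s-\Delta_sS_s+\mu S_sX_sX_s^\top S_s.
\end{equation}
Here $\|N_s\|\lesssim\eps_0\eps_s$, and $N_s$ has rank at most $5r$. By (R4), $\sqrt\kappa\|E_s\|\lesssim\eps_0\eps_s$ as well.

Work in a basis in which $M=\diag(\Lambda,0)$, and denote blocks by superscripts. The matrix $M+\Delta_s$ has rank at most $r$, so its Schur complement vanishes. Thus
\begin{equation}\label{eq:schur}
\Delta_s^{22}=\Delta_s^{21}(\Lambda+\Delta_s^{11})^{-1}\Delta_s^{12}\qquad\text{whenever }\|\Delta_s^{11}\|\le1/2.
\end{equation}
Put $\Theta=\kappa\alpha+\eps_0^2$. We will show that $|\tau_t|+\|\Delta_t^{11}\|+\|\Delta_t^{21}\|\lesssim q^t\Theta$. With \eqref{eq:schur}, this proves the lemma when $K$ is large and $\eps_0$ is small.

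\subsection{The Linearized Trace Dynamics}

Let $J=2I_r+\one\one^\top$, $p_k=(I-2\mu J\Lambda)^k\one$, $\beta_j=1-4\mu\lambda_j$ and $\beta=1-4\mu$. We claim that there are numbers $0\le u_k\le\beta^k$ with $\|p_k-u_k\one\|_1\le4\beta^k$, and that
\begin{equation}\label{eq:kernel}
\sum_{k\ge0}\frac{\mu|\one^\top\Lambda p_k|}{q^k}\lesssim1,\qquad\sum_{k\ge0}\frac{\mu\|p_k\|_1}{q^k}\lesssim1,\qquad\sum_{k\ge0}\frac{\mu\|\Lambda p_k\|_1}{q^k}\lesssim\log(e\kappa).
\end{equation}

Let $v=\Lambda^{1/2}\one$ and $L=\Lambda^{1/2}J\Lambda^{1/2}$. Then $2I\preceq L\preceq3TI$, and we may assume $6\mu T\le1$. Define
\[
u_k=v^\top L^{-1}(I-2\mu L)^kv,\qquad h_k=u_k-u_{k+1}=2\mu\,v^\top(I-2\mu L)^kv=2\mu\one^\top\Lambda p_k\ge0.
\]
Then $u_0=r/(r+2)$, and $u_k$ decreases with $0\le u_k\le\beta^k$. Since $\sum_kq^{-k}(I-2\mu L)^k\preceq(\mu L)^{-1}$ and $L^{-1}v=\Lambda^{-1/2}\one/(r+2)$,
\begin{equation}\label{eq:uh}
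\sum_kq^{-k}h_k\le2,\qquad\sum_kq^{-k}\mu u_k\le\|L^{-1}v\|_2^2\le1/r.
\end{equation}
The entries of $p_k$ obey $p_{k+1,j}=\beta_jp_{k,j}-h_k$. By induction, $\one^\top p_k=(r+2)u_k$ and
\[
p_{k,j}=u_k+\frac{2\beta_j^k}{r+2}-w_{k,j},\qquad w_{k,j}=(1-\beta_j)\sum_{l<k}\beta_j^{k-1-l}u_l\ge(1-\beta_j^k)u_k.
\]
Summing over $j$ gives $\sum_jw_{k,j}\le2\beta^k$, and hence $\|p_k-u_k\one\|_1\le4\beta^k$. With \eqref{eq:uh}, this proves the first two bounds in \eqref{eq:kernel}.

For the third, the negative part of $p_{k,j}$ is at most $w_{k,j}$. So
\[
\mu\|\Lambda p_k\|_1\le h_k/2+4\mu\kappa,
\]
and the indices $k\le1/(\mu\kappa)$ contribute $O(1)$. The positive part of $p_{k,j}$ is at most $\beta_j^k(u_k+2/(r+2))$. Using $h_k\ge0$ and $k(1-\beta_j)\beta_j^k\le1-\beta_j^k$, we get for $k\ge1$
\[
\mu\|\Lambda p_k\|_1\le\frac12\sum_j(1-\beta_j)\beta_j^k\Big(u_k+\frac2{r+2}\Big)\le\frac{\beta^k}k+\frac1{r+2}\sum_j(1-\beta_j)\beta_j^k.
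\]
The claim follows from
\begin{equation}\label{eq:geo}
\sum_{k>1/(\mu\kappa)}\frac{(\beta/q)^k}k\lesssim\log(e\kappa),\qquad\sum_{k\ge0}q^{-k}(1-\beta_j)\beta_j^k\le2.
\end{equation}

\subsection{The Mean Residual}

Let $\zeta_s=(\tau_s-\tr\Delta_s^{11})/r=\langle\Sh-UU^\top,\Delta_s\rangle/r$. For $s<t$, (G1) and \eqref{eq:schur} give $|\zeta_s|\lesssim\sqrt{n/m}\,\eps_s+\eps_s^2\lesssim\eps_0\eps_s$. Since $\langle I-UU^\top,S_sM+MS_s\rangle=0$, \eqref{eq:rec} gives
\[
|\zeta_{s+1}-\zeta_s|\lesssim\frac\mu r\big(\sqrt{n/m}\,T\eps_s+r\eps_0\eps_s\big)\lesssim\mu\eps_0\eps_s.
\]
Define $x_s\in\RR^r$ by $x_{s,j}=(\Delta_s)_{jj}+\zeta_s$, so that $\one^\top x_s=\tau_s$. Let $e_s$ be the diagonal of $E_s^{11}$. By \eqref{eq:S} and \eqref{eq:rec},
\[
x_{s+1}=(I-2\mu\Lambda J)x_s+\mu f_s,\qquad f_s=-2\Lambda e_s+4\zeta_s\Lambda\one+\tilde f_s,\qquad\|\tilde f_s\|_\infty\lesssim\eps_0\eps_s.
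\]
Therefore $\tau_s=p_s^\top x_0+\mu\sum_{k<s}p_k^\top f_{s-1-k}$ for $s\le t$. By Lemma~\ref{lem:init},
\[|p_s^\top x_0|\le u_s|\tau_0|+4\beta^s\|x_0\|_\infty\lesssim q^s\kappa\alpha.\]
Apply the three bounds of \eqref{eq:kernel} to the three parts of $f$. Since $\log(e\kappa)\lesssim\sqrt\kappa$, we obtain
\begin{equation}\label{eq:tau}
|\tau_s|\lesssim q^s\Theta\qquad\text{for all }s\le t.
\end{equation}

\subsection{The Matrix Blocks}

Let $D=I-4\mu\Lambda$ and $\mathcal T(Z)=(DZ+ZD)/2$. Then \eqref{eq:rec} gives
\begin{align*}
\Delta_{s+1}^{21}&=\Delta_s^{21}(I-2\mu\Lambda)-\mu E_s^{21}\Lambda+\mu N_s^{21},\\
\Delta_{s+1}^{11}&=\mathcal T(\Delta_s^{11})-2\mu\tau_s\Lambda-\mu(E_s^{11}\Lambda+\Lambda E_s^{11})+\mu N_s^{11}.
\end{align*}
We unroll both recursions. Both linear parts contract the spectral norm by a factor $1-2\mu$ or better. So the initial values and the terms $N_s$ contribute $O(q^t\Theta)$. The terms $\tau_s\Lambda$ contribute a diagonal matrix, because $\mathcal T^k(\Lambda)=\Lambda D^k$. Its entries are $O(q^t\Theta)$ by \eqref{eq:geo} and \eqref{eq:tau}.

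For the terms $E_s$, put $\omega_k=e^{-\mu k}\sqrt{\kappa/(\mu(k+1))}$. Then
\[
\|\Lambda D^k\|\le\|\Lambda(I-2\mu\Lambda)^k\|\le\max_{1\le\lambda\le\kappa}\lambda e^{-2\mu\lambda k}\lesssim\omega_k,\qquad\sum_k\mu q^{-k}\omega_k\lesssim\sqrt\kappa.
\]
Moreover $\mathcal T^k(Z)=\EE[D^jZD^{k-j}]$ for $j\sim\mathrm{Bin}(k,1/2)$, and $\EE(j+1)^{-1}\le2/(k+1)$. Hence $\|\mathcal T^k(Z\Lambda+\Lambda Z)\|\lesssim\omega_k\|Z\|$. As $\sqrt\kappa\|E_s\|\lesssim\eps_0\eps_s$, the terms $E_s$ contribute $O(q^t\eps_0^2)$ to each block.\qed

\section{Proof of Lemma~\ref{lem:prob}}

We drop the index $t$ from $X,\Delta,\rho,\tau,E,\eps,\delta$. By Lemma~\ref{lem:spec}, (R1) holds on $\cG_{t-1}$. For $A,A'\in\cG_{t-1}$ with $\|B\|_\F\le20\sqrt n$, align $X$ and $X'$, and put $V=X-X'$ and $H=\Delta-\Delta'$. By \eqref{eq:lip},
\begin{equation}\label{eq:VH}
\|V\|_\F\le\eps\|B\|_\F/\sqrt n,\qquad\|H\|_\F\lesssim\sqrt\kappa\,\|V\|_\F.
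\end{equation}
All the sets $\cK_1,\cK_2,\cK$ below are invariant under row permutations. On them, a quantity attached to one row has the same expectation as its average over the rows.

\subsection{Proof of (R2)}

On $\cG_{t-1}$ we have $\frac1m\sum_i\|\Delta a_i\|_2^2\le2\|\Delta\|_\F^2\le4r\eps^2$. By Markov's inequality, $\PP(\cG_{t-1},\,\|\Delta a_i\|_2\le4\sqrt r\,\eps)\ge1/3$ for each $i$. By \eqref{eq:VH},
\[
\|\Delta a_i-\Delta'a_i'\|_2\le\|H\|\|a_i\|_2+\eps\|b_i\|_2\lesssim\sqrt\kappa\,\eps\|B\|_\F.
\]
Apply Lemma~\ref{lem:iso} with $s=10\sqrt\ell$ to each $i$. For a universal $C_1$, the subset $\cK_1\subset\cG_{t-1}$ on which (R2) holds has $\PP(\cG_{t-1}\setminus\cK_1)\le3m^{-24}$.

\subsection{Proof of (R3)}

On $\cK_1$ we have $|\tr\Delta|\le|\tau|+\|\Sh-I\|\|\Delta\|_*\lesssim\sqrt r\,\eps$. So (G2) and \eqref{eq:L1} give $\|\rho\|_1/m\lesssim\sqrt r\,\eps\le\delta$. For $A,A'\in\cK_1$, \eqref{eq:eta}, \eqref{eq:hu} and \eqref{eq:VH} give
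\begin{equation}\label{eq:rholip}
\|\rho-\rho'\|_\infty\lesssim\delta\|B\|_\F,\qquad\|\rho-\rho'\|_2\lesssim\sqrt{m/n}\,\delta\|B\|_\F.
\end{equation}
By Markov's inequality and Lemma~\ref{lem:iso},
\[
\PP\big(\cK_1,\,|\rho_i|>C\delta(1+s)\big)\le3e^{-s^2/4}\qquad\text{for }0<s\le10\sqrt\ell.
\]
Let $\cK_2\subset\cK_1$ be the set on which $\|\rho\|_\infty\le C\delta(1+10\sqrt\ell)$. Then $\PP(\cK_1\setminus\cK_2)\le3m^{-24}$, and integrating the tail gives $\EE[\|\rho\|_4^4\,1_{\cK_2}]\lesssim m\delta^4$.

Interpolation in \eqref{eq:rholip} gives $\|\rho-\rho'\|_4\lesssim(m/n)^{1/4}\delta\|B\|_\F$. This is $\lesssim m^{1/4}\delta$ when $\|B\|_\F\le10\sqrt\ell$. Apply Markov's inequality and Lemma~\ref{lem:iso} to $\|\rho\|_4$ on $\cK_2$. For some $C_2$ depending only on $C_1$, the set $\cK\subset\cG_{t-1}$ on which (R2) and (R3) hold then satisfies $\PP(\cG_{t-1}\setminus\cK)\le m^{-22}$.

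\subsection{Proof of (R4): Fluctuations}

Let $A,A'\in\cK$ with $\|B\|_\F\le20\sqrt n$. Put $\eta=\rho-\rho'$ and $D'=\diag(\rho')$. Then
\[
E-E'=\big[\tfrac1m\cQ(\eta)-2H\big]+\tfrac1m\big[B^\top D'A'+A'^\top D'B+B^\top D'B\big].
\]
By Lemma~\ref{lem:reg}(b) and (R3), the second term has norm $\lesssim(\sqrt{n/m}+n\sqrt\ell/m)\delta$. For the first, write $\eta=\cA(H)+u+v$ with $u_i=2b_i^\top\Delta'a_i'$ and $v_i=b_i^\top\Delta'b_i$. We have
\[
\|H\|_*\lesssim\sqrt{r\kappa}\,\eps\le\delta,\qquad\|u\|_2\lesssim\sqrt n\,\delta,\qquad\|v\|_1\lesssim n\eps,\qquad\|\eta\|_\infty\lesssim\sqrt\ell\,\delta.
\]
So (G3) gives $\|E-E'\|\lesssim\sqrt{n/m}\,\delta$.

For $w\in\cN$, let $\mathfrak m_w$ be a median of $w^\top Ew$ conditional on $\cK$. Lemma~\ref{lem:iso}, applied to $\pm w^\top Ew$ with $s=20\sqrt n$, gives
\begin{equation}\label{eq:fluct}
\PP\big(\cK,\ |w^\top Ew-\mathfrak m_w|>C\sqrt{n/m}\,\delta\big)\le6e^{-100n}.
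\end{equation}
On $\cK$ we also have the crude bound $\|E\|\lesssim n\eps$. Therefore
\begin{equation}\label{eq:median}
|\mathfrak m_w|\lesssim|\EE[w^\top Ew\,1_\cK]|+\sqrt{n/m}\,\delta.
\end{equation}

\subsection{Proof of (R4): The Mean}

Fix $w\in\cN$ and let $g=a_1^\top w$. Obtain $A'$ from $A$ by replacing this one coordinate of $a_1$ with an independent copy $g'$. Then $B=\xi e_1w^\top$ with $\xi=g-g'$. The design $A'$ has the law of $A$ and is independent of $g$. Let $\chi=1_\cK(A)$ and $\chi'=1_\cK(A')$. By permutation invariance,
\[
\EE[w^\top Ew\,\chi]=\EE[(g^2-1)\,a_1^\top\Delta a_1\,\chi]-2\,\EE[w^\top\Delta w\,\chi].
\]
Given $A'$, the quantity $a_1^\top\Delta'a_1$ is a quadratic in $g$ with leading coefficient $w^\top\Delta'w$. So $\EE[(g^2-1)\,a_1^\top\Delta'a_1\,\chi']=2\,\EE[w^\top\Delta'w\,\chi']$, and
\begin{equation}\label{eq:bias}
\EE[w^\top Ew\,\chi]=\EE\big[(g^2-1)\big(a_1^\top\Delta a_1\,\chi-a_1^\top\Delta'a_1\,\chi'\big)\big].
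\end{equation}

The event $\chi\ne\chi'$ has probability at most $m^{-10}$, and on it the integrand is at most $\eps|g^2-1|\|a_1\|_2^2$. By Cauchy--Schwarz it contributes $O(nm^{-5}\eps)$.

On the event $\chi\chi'=1$, (G1) gives $|\xi|\le20\sqrt n$. By \eqref{eq:hu},
\[
|a_1^\top Ha_1|\le|a_1^\top Ha_1'|+|\xi|\,|a_1^\top Hw|\lesssim\sqrt{\kappa Rn}\,(1+|\xi|)\,d_t.
\]
We now use \eqref{eq:unroll} with the second choice of $\gamma$ in Lemma~\ref{lem:step}, and the last part of Lemma~\ref{lem:init}:
\[
d_t\lesssim\frac{\sqrt n}m|\xi|\,(q^t\Psi+\Phi),\qquad\Phi^2=\mu\sum_{s<t}q^{4(t-1-s)}(\psi_s^2+\psi_s'^2).
\]
Averaging over the rows and using regularity at time $s<t$, we get
\[
\EE[\psi_s^2\chi]\le\tfrac2m\EE\big[(\|\rho_s\|_2^2+\kappa R\|A\Delta_sw\|_2^2)\chi\big]\lesssim\delta_s^2,\qquad\EE[\|Pa_1\|_2^2\,\chi]\le2r.
\]
The same bounds hold with primes. In particular $\EE[\Phi^2\chi\chi']\lesssim\delta^2$.

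Let $\Xi=|g^2-1|(1+|\xi|)|\xi|$. Then $\|\Xi\|_{L^2}\lesssim1$, $\|\Xi\,w^\top M(a_1+a_1')\|_{L^2}\lesssim\kappa$ and $\|y_1-T\|_{L^2}\lesssim\kappa\sqrt r$. By Cauchy--Schwarz, $\EE[\Xi\Phi\chi\chi']\lesssim\delta$ and $\EE[\Xi\Psi\chi\chi']\lesssim\kappa\sqrt R$. So \eqref{eq:bias} is bounded in absolute value by a constant times
\[
\frac nm\sqrt{\kappa R}\,\big(\kappa\sqrt R\,q^t+\delta\big)+\frac{n\eps}{m^5}=\sqrt\kappa\,\alpha\big(\kappa\alpha q^t+\sqrt\kappa\,\alpha\eps\big)+\frac{n\eps}{m^5}\lesssim\sqrt\kappa\,\alpha\eps=\sqrt{n/m}\,\delta.
\]

Combine this with \eqref{eq:fluct} and \eqref{eq:median}, and take a union bound over $\cN$. Then (R4) holds on $\cK$ outside a set of probability $6\cdot9^ne^{-100n}$, with $C_3$ depending only on $C_1,C_2$. Hence $\PP(\cG_{t-1}\setminus\cG_t)\le m^{-20}$.\qed

\section{Proof of Lemma~\ref{lem:init}}

We treat the two initializations together. For Theorem~\ref{thm:main} put $z=y-T\one$ and $\zeta=\bar z$. For Theorem~\ref{thm:old} put $z=y$ and $\zeta=\nu=0$. In both cases the matrix to be diagonalized is
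\[
Y=\tfrac1{2m}\cQ(z)-\tfrac\zeta2(\Sh-I),
\]
and $X_0X_0^\top=P(Y-\nu I)$ provided that every $\nu_j>\nu$.

\subsection{Accuracy and Incoherence}

In both cases $\|z_i\|_{L^8}\lesssim\kappa\sqrt R$ and $\EE[z_i(a_ia_i^\top-I)]=2M$. By Hanson--Wright, $|z_i|\le L:=C\kappa\sqrt{R\ell}$ with probability $1-m^{-40}$. Apply hypercontractivity to the centered polynomials $\|z\|_4^4-\EE\|z\|_4^4$ and $\zeta$. With probability $1-O(m^{-20})$,
\begin{equation}\label{eq:z}
\|z\|_\infty\lesssim\kappa\sqrt{R\ell},\qquad\|z\|_4\lesssim m^{1/4}\kappa\sqrt R,\qquad|\zeta|\le1.
\end{equation}
For $w\in\cN$, apply Bernstein's inequality to $z_i1_{\{|z_i|\le L\}}((a_i^\top w)^2-1)$, with parameters $O(\kappa\sqrt R)$ and $O(L)$. The truncation changes the mean by $O(\kappa\sqrt R\,m^{-10})$. So, outside a further set of probability $e^{-n}$,
\begin{equation}\label{eq:Y}
\|Y-M\|\lesssim\kappa\sqrt{Rn/m}+\kappa\sqrt{R\ell}\,n/m\lesssim\kappa\alpha.
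\end{equation}
By Weyl's inequality, $\|PY-M\|\le2\|Y-M\|$.

For Theorem~\ref{thm:main}, the definition of $\nu$ reads $\nu\langle\Sh,P\rangle=\langle\Sh,PY-M\rangle$. Since $\langle\Sh,P\rangle\ge r/2$, we get $|\nu|\lesssim\kappa\alpha$. So every $\nu_j>\nu$, $\|\Delta_0\|\lesssim\kappa\alpha$ and $\tau_0=0$.

For Theorem~\ref{thm:old}, the proof of \eqref{eq:Y} is valid with $r^2+\ell$ in place of $R$. So $\|\Delta_0\|\le2\|Y-M\|\lesssim\kappa\alpha/\sqrt r$, and $|\tau_0-\tr\Delta_0|\le\|\Sh-I\|\|\Delta_0\|_*\lesssim\kappa\alpha$. The extremal properties of $P$ and $UU^\top$ give
\[
\langle UU^\top,Y-M\rangle\le\tr\Delta_0\le\langle P,Y-M\rangle.
\]
By Lemma~\ref{lem:DK} with $Y'=M$, the two sides differ by $O(r\|Y-M\|^2)=O(\kappa^2\alpha^2)$. The left side is $\frac1{2m}\sum_iy_i(\|U^\top a_i\|_2^2-r)-T$. This is a centered polynomial of degree four with $L^2$ norm $\lesssim\kappa\sqrt{r^3/m}$. With probability $1-m^{-20}$ its absolute value is $\lesssim\ell^2\kappa\sqrt{r^3/m}\le\kappa\alpha$. So in both cases
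\begin{equation}\label{eq:acc}
\|\Delta_0\|+|\tau_0|+|\nu|\lesssim\kappa\alpha.
\end{equation}

Next, define $Y^{(i)}$ and $P^{(i)}$ by replacing $z_i$ and $a_i$ with zero. They are independent of $a_i$, so $\|P^{(i)}a_i\|_2\lesssim\sqrt R$ with probability $1-m^{-20}$. By \eqref{eq:z}, $Y-Y^{(i)}=sa_ia_i^\top+N$ with $|s|,\|N\|\lesssim L/m\lesssim\kappa\alpha^2/n$. Hence $\|Y^{(i)}-M\|\le1/4$, and Lemma~\ref{lem:DK} gives
\[
\|P-P^{(i)}\|_\F\lesssim n^{-1}\big(\sqrt n\,\|P^{(i)}a_i\|_2+\sqrt r\big)\lesssim\sqrt{R/n}.
\]
Therefore
\begin{equation}\label{eq:Pa}
\max_i\|Pa_i\|_2\lesssim\sqrt R.
\end{equation}
Let $\cG_{-1}$ be the subset of $\cG$ on which \eqref{eq:z}--\eqref{eq:Pa} hold. It is permutation invariant and has probability at least $1-m^{-14}$.

\subsection{Dependence on the Design}

Let $A,A'\in\cG_{-1}$ with $\|B\|_\F\le20\sqrt n$, and let $G=Y-Y'$. Write
\[
\Delta_0-\Delta_0'=H_1-(\nu-\nu')P,\qquad H_1=P(Y-\nu'I)-P'(Y'-\nu'I).
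\]
The matrix $H_1$ has rank at most $2r$, and $\|H_1\|_\F\lesssim\|GP\|_\F+\|GP'\|_\F$ by Lemma~\ref{lem:DK}. For Theorem~\ref{thm:old}, $\nu=\nu'$. For Theorem~\ref{thm:main}, $\tau_0=\tau_0'=0$ gives
\[
(\nu-\nu')\langle\Sh,P\rangle=\langle\Sh,H_1\rangle+\langle\Sh-\Sh',\Delta_0'\rangle,
\]
so that $\sqrt r\,|\nu-\nu'|\lesssim\|H_1\|_\F+\|\Sh-\Sh'\|_\F$. In both cases Lemma~\ref{lem:proc} gives
\begin{equation}\label{eq:d0}
d_0\lesssim\|GP\|_\F+\|GP'\|_\F+\|\Sh-\Sh'\|_\F.
\end{equation}
By symmetry between $A$ and $A'$, it suffices to bound the last two terms. Put $x=z-z'$, so that $x_i=b_i^\top M(a_i+a_i')$ and $|\zeta-\zeta'|\le|\bar x|$. Then
\begin{align*}
2G={}&\tfrac1m\big[A^\top\diag(z)B+B^\top\diag(z')A'\big]+\tfrac1m\big[\cQ'(x)+B^\top\diag(x)A'\big]\\
&-(\zeta-\zeta')(\Sh-I)-\zeta'(\Sh-\Sh').
\end{align*}

\emph{General $B$.} By \eqref{eq:DA} and \eqref{eq:z}, the first term has Frobenius norm $\lesssim\kappa\sqrt{R/m}\,\|B\|_\F$. By (G4) and \eqref{eq:Pa},
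\[
\|\cQ'(x)P'\|_\F+\|B^\top\diag(x)A'P'\|_\F\lesssim(\sqrt m+\sqrt{nR})\|x\|_2\lesssim\sqrt m\,\|x\|_2.
\]
By (G1), $\|x\|_2\lesssim\kappa\sqrt R\,\|B\|_\F$, $\|(\Sh-I)P'\|_\F\le1$ and $\|\Sh-\Sh'\|_\F\lesssim\|B\|_\F/\sqrt m$. Also $|\bar x|\le\|x\|_2/\sqrt m$. So \eqref{eq:d0} gives $d_0\lesssim\kappa\sqrt{R/m}\,\|B\|_\F=\kappa\alpha\|B\|_\F/\sqrt n$.

\emph{The case $B=\xi e_1w^\top$.} The first term has Frobenius norm $\lesssim|\xi|(|z_1|+|z_1'|)\sqrt n/m$, and $|z_1|\le|y_1-T|+\kappa\sqrt R$ for both initializations. The second term equals $x_1(a_1a_1'^\top-I)/m$, where $x_1=\xi w^\top M(a_1+a_1')$. After multiplication by $P'$, the second and third terms have Frobenius norm $\lesssim|x_1|(1+\|P'a_1'\|_2)\sqrt n/m$. Finally $\|\Sh-\Sh'\|_\F\lesssim|\xi|\sqrt n/m$. So \eqref{eq:d0} gives $d_0\lesssim(\sqrt n/m)|\xi|\Psi$.\qed

\end{document}
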